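# The sharp range of maximal symmetricity for Turner doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev and Kleshchev proved that the Turner double $D^A(n,d)$ is a maximal symmetric subalgebra of its divided power version when $d\le n$. We prove this for $d\le 2n^2$, and for $d\le 2(p-1)n^2$ locally at a prime $p$, with "symmetric" weakened to "self-injective". These bounds are optimal for every $n$ and $p$. For each individual superalgebra $A$, we determine exactly when maximal symmetricity holds over all extensions of a given discrete valuation ring. For the algebras attached to RoCK blocks of symmetric groups and their double covers, we give the complete answer over $\mathbb Z$.

## 1. Introduction

Let $\mathcal O$ be a principal ideal domain whose fraction field $K$ has characteristic zero, and let $n,d\ge1$. All $\mathcal O$-algebras are unital and free of finite rank. The words *central*, *symmetric* and *self-injective* are meant in the ordinary, ungraded sense. Tensor products of superalgebras, and the action of $\mathfrak S_d$ on tensor powers, follow the usual sign rule.

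### Previous results

For a superalgebra $A$, Evseev and Kleshchev [EK1] studied Turner's symmetric algebra $D^A(n,d)$ and its divided power version ${}'D^A(n,d)$. They proved the following.

> **[EK1, Theorem B and Theorem 6.6].** Let $d\le n$, and let $D^A(n,d)\subseteq C\subseteq{}'D^A(n,d)$ be a subalgebra. If $C/\mathfrak mC$ is symmetric for every maximal ideal $\mathfrak m$ of $\mathcal O$, then $C=D^A(n,d)$.

They also showed that the conclusion fails for $A=\mathbb Z$, $n=1$ and odd $d\ge3$. The theorem is a key step in their proof of Turner's conjecture [EK2].

Kleshchev and Muth [KM] generalized the doubles. Kleshchev [K1] then gave a maximality criterion in terms of quasi-units, and deduced the analogous theorem for a second class of algebras, needed for spin blocks in [K2]. His range is again $d\le n$. To my knowledge this is the best range previously known.

### Setting

We treat both classes together. Call a nonzero superalgebra $B$ **admissible** if it has

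* a grading $B=B^0\oplus B^1\oplus B^2$, compatible with parity, with $B^1$ purely odd; and
* a symmetrizing form $t:B\to\mathcal O$ that vanishes on $B^0$, on $B^1$ and on odd elements.

The trivial extension $E(A)=A\oplus A^*$ of any nonzero superalgebra is admissible, with $A$ in degree $0$, $A^*$ in degree $2$, and $t(a,\alpha)=\alpha(1)$. The algebras of [K1, §3.2] are the admissible algebras with $B^0\oplus B^2$ even. If $\mathcal A$ is admissible, so is $M_n(\mathcal A)$.

Write $\Gamma^dV=(V^{\otimes d})^{\mathfrak S_d}$ and $\operatorname{Tr}=\sum_{\sigma\in\mathfrak S_d}\sigma$. Fix an ordered basis of $B$ that is homogeneous for degree and parity. Let $c=(c_b)$ run over the multisets of $d$ basis elements with $c_b\le1$ for odd $b$, and let $m_c\in B^{\otimes d}$ be the corresponding ordered pure tensor. Put
$$c!=\prod_b c_b!,\qquad c!_j=\prod_{\deg b=j}c_b!,\qquad \xi_c=\operatorname{Tr}(m_c)/c!.$$
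The two algebras we study are
$$T=\bigoplus_c\mathcal O\,c!_2\,\xi_c\ \subseteq\ S=\bigoplus_c\mathcal O\,\xi_c=\Gamma^dB .$$

By [KM, Theorems 1 and 2], applied with $\mathfrak a=B^0_{\bar0}$, the lattice $T$ is a subalgebra of $S$ and is independent of the basis. For $B=M_n(E(A))$ we have $T=D^A(n,d)$ and $S={}'D^A(n,d)$, by [EK1, Theorem A, §4.4, §6.1]. For $B=M_n(\mathcal A)$ with $\mathcal A$ as in [K1], we obtain the pair $T^{\mathcal A}(n,d)\subseteq S^{\mathcal A}(n,d)$ studied there.

An **intermediate algebra** is any $\mathcal O$-subalgebra $C$ with $T\subseteq C\subseteq S$. It need not respect degree or parity. We call $T$ **rigid** if it is the only intermediate algebra $C$ such that $C/\mathfrak mC$ is self-injective for all maximal ideals $\mathfrak m$. Symmetric algebras over fields are self-injective, so rigidity implies the conclusions of [EK1] and [K1].

### New results

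**Theorem 1 (optimal uniform bound).** *Let $B=M_n(\mathcal A)$ with $\mathcal A$ admissible. If*
$$d\le 2(p-1)n^2$$
*for every prime number $p$ that is not invertible in $\mathcal O$, then $T$ is rigid. In particular, $D^A(n,d)$ is rigid for every $A$ whenever $d\le2n^2$.*

*If $p$ is not invertible in $\mathcal O$ and $d=2(p-1)n^2+1$, then there is a symmetric $\mathcal O$-algebra $C$ with $D^{\mathcal O}(n,d)\subsetneq C\subseteq{}'D^{\mathcal O}(n,d)$.*

For a fixed prime $p$ and a free supermodule $V$, put
$$h(V)=(p-1)\operatorname{rank}V_{\bar0}+\operatorname{rank}V_{\bar1}.$$
Suppose $\mathcal O$ is a discrete valuation ring (DVR) with residue field $k$ of characteristic $p$. Let $\theta(B)$ be the minimum of $h(B')$ over the indecomposable direct factors $B'$ of the superalgebra $B\otimes\bar k$. For doubles, $\theta(M_n(E(A)))=2n^2\theta(A)$.

An *extension* of $\mathcal O$ means a DVR $\mathcal O'$ with an injective local homomorphism $\mathcal O\to\mathcal O'$.

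Call $B$ **multiplicity-free** if $B^0$ contains orthogonal even idempotents $e_r$ with sum $1$ such that $\dim e_rL\le1$ for all $r$ and all simple $B^0\otimes\bar K$-supermodules $L$. For example, $M_n(E(A))$ is multiplicity-free when $A$ is even and commutative, or is a quotient of a path algebra in which the arrows generate a nilpotent ideal.

**Theorem 2 (exact threshold).** *Let $\mathcal O$ be a DVR of residue characteristic $p>0$, and let $B$ be any admissible algebra. The following are equivalent.*

1. *$d\le\theta(B)$.*
2. *Over every extension $\mathcal O'$, the only intermediate algebra that is a symmetric $\mathcal O'$-algebra is $T\otimes\mathcal O'$.*

*If $B$ is multiplicity-free, they are also equivalent to:*

3. *$T\otimes\mathcal O'$ is rigid for every extension $\mathcal O'$.*

I do not know whether (1) implies (3) without the multiplicity-free hypothesis. Theorem 1 and the equivalence of (1) and (2) do not use that hypothesis.

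Over a fixed unramified ring, a few further degrees can be rigid. We determine them for the two families that arise in block theory. Both are graded by path length, with odd arrows.

* $\mathsf Z$ is the zigzag algebra of a connected simple graph with $\ell$ vertices and $m$ edges [EK1, §7.1]. Its basis consists of the vertex idempotents $e_i$, the $2m$ arrows, and one element $c_i\in e_i\mathsf Z^2e_i$ for each vertex. For $\ell=1$ it is $E(\mathcal O)$.
* $\tilde{\mathsf A}_\ell$ is the Brauer tree algebra of [K1, §3.2]. Its quiver is a doubled line with $\ell$ vertices and a loop $u$ at the end vertex $0$. Its even and odd ranks are $2\ell$ and $2\ell-1$, and $e_0\tilde{\mathsf A}_\ell e_0=\mathcal O[u]/(u^3)$.

**Theorem 3.** *Let $\mathcal O=\mathbb Z_{(p)}$.*

*(a) For $B=M_n(\mathsf Z)$, put $h=h(B)=2n^2((p-1)\ell+m)$. Then $T$ is rigid if and only if $d\le h$, or $d$ is even and $d\le h+p$.*

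*(b) For $B=M_n(\tilde{\mathsf A}_\ell)$, put $h=h(B)=n^2(2\ell p-1)$. Then $T$ is rigid if and only if $d\le h+p$.*

*Over $\mathcal O=\mathbb Z$ the same criteria hold with $p=2$. In every non-rigid case there is an intermediate symmetric $\mathcal O$-algebra $C\neq T$.*

For example, $D^{\mathbb Z}(n,d)$ is maximal symmetric in ${}'D^{\mathbb Z}(n,d)$ if and only if $d\le2n^2$ or $d=2n^2+2$.

As in [EK1, §6.2] and [K1], we use duality to attach to $C$ an ideal of the degree zero part of $S$. Those papers control this ideal through the weight idempotent $\xi_{(1^d)}$, which exists only for $d\le n$. We show instead that it generates an invertible ideal of the whole tensor power $B^{\otimes d}$, containing every transfer $\operatorname{Tr}(x)$. A Nakayama argument then replaces the weight idempotent.

## 2. Duality and the transfer ideal

Throughout, put
$$X=B^0,\qquad N=B^{\otimes d},\qquad \Lambda=N^0=X^{\otimes d},\qquad R=S^0=\Gamma^dX,\qquad I=\operatorname{Tr}(N).$$
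Thus $I$ is a graded two-sided ideal of $S$ with basis $\{c!\,\xi_c\}$. The definition of $T$ gives
$$T^j=S^j\qquad(j=0,1,2).\tag{2.1}$$

Let $\tau=t^{\otimes d}/d!$, a linear form on $S_K=S\otimes K$. For a full lattice $L\subset S_K$ put $L^\#=\{x\in S_K:\tau(xL)\subseteq\mathcal O\}$. The self-duality of $T$ in the next lemma is known; see [EK1, §4.6] and [KM, §6].

**Lemma 2.1.** *The form $\tau(xy)$ on $S_K$ is symmetric and nondegenerate, and it pairs degree $j$ with degree $2d-j$. Moreover $S^\#=I$ and $T^\#=T$.*

*Proof.* For homogeneous pure tensors $x,y$, the value $t^{\otimes d}(xy)$ vanishes unless corresponding factors have equal parities. In that case the signs in $xy$ and $yx$ agree. So the form is symmetric.

Let $\{b^\vee\}$ be the basis of $B$ dual to the chosen one under $t$. The element $b^\vee$ has the parity of $b$ and has degree $2-\deg b$. Define $\xi_c^\vee$ from this basis. Since $t^{\otimes d}$ is $\mathfrak S_d$-invariant,
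$$\tau(\xi_c\xi^\vee_{c'})=t^{\otimes d}(m_c\xi_{c'}^\vee)/c!=\pm\delta_{c,c'}/c!.$$
This proves nondegeneracy, the statement on degrees, and $S^\#=I$. Finally, $T$ has the bases $\{c!_2\xi_c\}$ and $\{c!_0\xi_c^\vee\}$, and $c!=c!_0\,c!_2$ because $B^1$ is odd. Hence $T^\#=T$. ∎

**Lemma 2.2.** *All the integers $c!$ are divisible by $p$ if and only if $d>h(B)$. They are all divisible by $p^2$ if and only if $d>h(B)+p$.*

*Proof.* We have $p\nmid c!$ exactly when every $c_b\le p-1$. The sizes of such multisets are $0,\dots,h(B)$. We have $p^2\nmid c!$ exactly when at most one $c_b$ exceeds $p-1$, and that one is at most $2p-1$. Since $B_{\bar 0}\ne0$, the sizes of such multisets are $0,\dots,h(B)+p$. ∎

## 3. Constructing symmetric intermediate algebras

Case (b) below extends the example with $n=1$ in [EK1, §6.2].

**Proposition 3.1.** *Let $\pi\in\mathcal O$ be a nonzero non-unit. Suppose that either*

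*(a) $I\subseteq\pi^2S$, or*

*(b) $I\subseteq\pi S$, $B^1=0$ and $d$ is odd.*

*Then there is an intermediate symmetric $\mathcal O$-algebra $C\ne T$.*

*Proof.* In case (a), put
$$a=2,\qquad U=T^{<d}\oplus\pi^{-1}T^d\oplus\pi^{-2}T^{>d}.$$
In case (b) we have $T^d=0$, and we put
$$a=1,\qquad U=T^{<d}\oplus\pi^{-1}T^{>d}.$$

The denominators increase with the degree. A product of homogeneous elements of degrees at least $d$ vanishes unless both degrees equal $d$. Hence $U$ is an algebra containing $T$. Lemma 2.1 gives $U^\#=\pi^aU$.

Now set
$$C=(U\cap S)+\pi^{-a}I .$$
By hypothesis $\pi^{-a}I$ is contained in $S$, and it is a two-sided ideal of $S$. So $C$ is an intermediate algebra. Duality exchanges sums and intersections, so the modular law gives
$$C^\#=(\pi^aU+I)\cap\pi^aS=\pi^a(U\cap S)+I=\pi^aC.$$
Therefore $\pi^a\tau$ is a symmetrizing form on $C$. Since $C^\#\neq C$, we have $C\ne T$. ∎

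## 4. The invertible ideal of an intermediate algebra

In this section $\mathcal O$ is a complete DVR with uniformizer $\pi$.

For a full lattice $L\subset S_K$, let $\operatorname{gr}^jL$ consist of the degree $j$ components of elements of $L\cap S_K^{\ge j}$. Put $\operatorname{gr}L=\bigoplus_j\operatorname{gr}^jL\subset S_K$. This operation preserves inclusions and lengths of quotients, and it fixes graded lattices. It also satisfies
$$(\operatorname{gr}L)(\operatorname{gr}L')\subseteq\operatorname{gr}(LL'),\qquad (\operatorname{gr}^0L)(\operatorname{gr}^0L')=\operatorname{gr}^0(LL').$$

**Proposition 4.1.** *Let $C$ be an intermediate algebra with $C/\pi C$ self-injective. There are an ideal $\mathfrak p$ of $R$ and an $R$-subbimodule $\mathfrak q\subset R_K$ with $\mathfrak{pq}=\mathfrak{qp}=R$ such that:*

*(a) $\operatorname{gr}(C^\#)=\mathfrak p\operatorname{gr}C=(\operatorname{gr}C)\mathfrak p$;*

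*(b) $I\subseteq\mathfrak pS$, and $\mathfrak p=R$ implies $C=T$;*

*(c) $\mathfrak pN=N\mathfrak p$ and $\mathfrak p\Lambda=\Lambda\mathfrak p$;*

*(d) if $C$ is a symmetric $\mathcal O$-algebra, then $\mathfrak p=zR$ and $\mathfrak q=z^{-1}R$ for some $z\in R$ that is central in $N$.*

*Proof.* Put $P=C^\#$. As a $C$-bimodule, $P\cong\operatorname{Hom}_{\mathcal O}(C,\mathcal O)$, and Lemma 2.1 gives
$$I\subseteq P\subseteq T\subseteq C.$$
Self-injectivity makes $P/\pi P$ a projective generator as a right $C/\pi C$-module. Since $P$ is $\mathcal O$-free and $\mathcal O$ is complete, $P$ is a projective generator as a right $C$-module.

Identify $\operatorname{Hom}_C(P,C)$ with the $C$-bimodule $Q=\{x\in S_K:xP\subseteq C\}$. The generator property gives $QP=C$. The dual basis lemma gives $1\in PQ$. Also $(PQ)P=P$, and any $x$ with $xP\subseteq P$ lies in $P^\#=C$. Hence $PQ=C$.

Put $\mathfrak p=\operatorname{gr}^0P$ and $\mathfrak q=\operatorname{gr}^0Q$. Since $\operatorname{gr}^0C=R$, we obtain $\mathfrak{pq}=\mathfrak{qp}=R$.

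(a) We have
$$\operatorname{gr}P=\mathfrak{pq}\operatorname{gr}P\subseteq\mathfrak p\operatorname{gr}C\subseteq\operatorname{gr}P,$$
and likewise on the other side.

(b) We have $I\subseteq\operatorname{gr}P\subseteq\mathfrak pS$ by (a). If $\mathfrak p=R$, then $\operatorname{gr}P=\operatorname{gr}C$. Hence $P=C$, and so $C=T$.

(c) For $b\in B$, let $b[i]\in N$ have $b$ in position $i$ and $1$ elsewhere. We will use the following fact:
$$y\in\Lambda_K,\quad y\,b[i]\in N\text{ for all }b\in B^2\quad\Longrightarrow\quad y\in\Lambda.\tag{4.1}$$
To see this, we may take $i=d$. Apply $t$ to the last tensor factor, and use that $t$ pairs $X$ perfectly with $B^2$.

For $j=0,1,2$, let $H_i^j$ be the invariants of the stabilizer of $i$ in $\mathfrak S_d$ acting on
$$X^{\otimes(i-1)}\otimes B^j\otimes X^{\otimes(d-i)}.$$
The projection of $N$ onto this multidegree component is a $\Lambda$-bimodule map. For $j=1,2$ it maps $S^j$ onto $H_i^j$: an element of $H_i^j$ is the projection of the sum of its $d$ translates.

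By (2.1), $\operatorname{gr}^jC=S^j$ for $j=1,2$. So (a) gives $\mathfrak pS^j=S^j\mathfrak p$. Projecting, we obtain
$$\mathfrak pH_i^j=H_i^j\mathfrak p\qquad(j=1,2).$$
Multiplying on both sides by $\mathfrak q$ gives the same identity for $\mathfrak q$. Consequently
$$(\mathfrak pH_i^0\mathfrak q)H_i^2=\mathfrak pH_i^0H_i^2\mathfrak q=\mathfrak pH_i^2\mathfrak q=H_i^2 .$$
By (4.1), $\mathfrak pH_i^0\mathfrak q\subseteq\Lambda$. Its elements are fixed by the stabilizer of $i$, so $\mathfrak pH_i^0\mathfrak q\subseteq H_i^0$. Similarly $\mathfrak qH_i^0\mathfrak p\subseteq H_i^0$. These two inclusions give $\mathfrak pH_i^0=H_i^0\mathfrak p$.

Thus $H_i=H_i^0+H_i^1+H_i^2$ satisfies $\mathfrak pH_i=H_i\mathfrak p$. It contains every $b[i]$, so $N=H_1\cdots H_d$. Therefore $\mathfrak pN=N\mathfrak p$. Taking degree zero gives $\mathfrak p\Lambda=\Lambda\mathfrak p$.

(d) A bimodule isomorphism $C\to P$ shows that $P=z'C$ for a central unit $z'$ of $S_K$. Its degree zero component $z$ is also central in $S_K$, and $\mathfrak p=zR$, $\mathfrak q=z^{-1}R$.

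Using the projections above, $z$ commutes with $b[i]$ for all $b\in B^1\oplus B^2$. For $x\in X$ and $b\in B^2$ it follows that $(zx[i]-x[i]z)\,b[i]=0$. Applying (4.1) to all $K$-multiples of this commutator shows that it is zero. So $z$ is central in $N$. ∎

Recall that a central idempotent of a non-negatively graded ring has degree zero.

**Lemma 4.2.** *If $C\ne T$ in Proposition 4.1, then $N$ has a nonzero central idempotent $g\in\Lambda$ with $g\mathfrak p^m\subseteq\pi\Lambda$ for some $m\geq 1$.*

*Proof.* The ideal $J=\mathfrak pN=N\mathfrak p$ is invertible, with inverse $\mathfrak qN=N\mathfrak q$. It is proper. Otherwise $\mathfrak qN=\mathfrak qJ=N$, so $\mathfrak q\subseteq R$ and $R=\mathfrak{pq}\subseteq\mathfrak p$, contrary to Proposition 4.1(b).

The functor $F=J\otimes_N-$ is an equivalence, and multiplication is a natural transformation $\eta:F\to\mathrm{id}$. For a simple module $L$, the map $\eta_L$ is zero or an isomorphism. Consider an extension $0\to L\to E\to L'\to0$ of simple modules.

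* If $\eta_L$ is an isomorphism and $\eta_{L'}=0$, then $\eta_E$ has image in $L$, and $\eta_L^{-1}\eta_E$ splits $FL\to FE$.
* If $\eta_L=0$ and $\eta_{L'}$ is an isomorphism, then $\eta_E$ factors through $FL'\cong L'$ and splits $E\to L'$.

In both cases the extension splits.

The blocks of $N$ correspond to those of $N/\pi N$, so the simple modules in one block are connected by non-split extensions. Hence, in each block, $J$ annihilates either all simple modules or none. Since $J$ is proper, it annihilates some simple module. Let $g$ be the idempotent of the block of that module. Then $gJ\subseteq\operatorname{rad}N$, and some power of $\operatorname{rad}N$ lies in $\pi N$. ∎

## 5. Proofs of Theorems 1 and 2

Every DVR has a complete extension with algebraically closed residue field: apply [M, Theorem 29.1] and complete. Taking the integral closure in a finite extension of the fraction field preserves these properties.

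Extensions are faithfully flat and commute with the formation of $T$ and $S$. They preserve our hypotheses on $B$ and $C$, and also the number $\theta(B)$. So we may pass to an extension when proving $C=T$.

In §§5.1–5.2, $\mathcal O$ is a complete DVR with algebraically closed residue field of characteristic $p>0$.

### 5.1. Central elements of the tensor power

Let $\beta_1,\dots,\beta_s\in X$ be the minimal nonzero even central idempotents of $B$. We call the $\beta_jB$ the *blocks* of $B$. By idempotent lifting, $\theta(B)=\min_jh(\beta_jB)$.

Write $|x|$ for parity. Let $Z^+$ and $Z^-$ be spanned by the homogeneous $x\in B$ that satisfy, respectively,
$$bx=(-1)^{|b||x|}xb,\qquad\quad bx=(-1)^{|b|(|x|+1)}xb$$
for all homogeneous $b$. Both are pure graded submodules of $B$.

**Lemma 5.1.**

*(a) $Z^+$ is the set of even central elements of $B$. Odd elements of $Z^-$ are central. Even elements of $Z^-$ commute with each other and annihilate the odd elements of $Z^-$.*

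*(b) Even central elements of $N$ lie in $(Z^+)^{\otimes d}$. Odd central elements of $N$ lie in $(Z^-)^{\otimes d}$.*

*(c) Every even central idempotent of $N$ is a sum of distinct idempotents $\beta_{j_1}\otimes\dots\otimes\beta_{j_d}$.*

*Proof.* (a) Let $x\in Z^+$ be odd. For odd $b$ we have $t(xb)=t(bx)=-t(xb)$, and for even $b$ we have $t(xb)=0$. So $x=0$. The commutation statements follow from the definitions. An even and an odd element of $Z^-$ both commute and anticommute, so their product is zero.

(b) Let $y$ be central and of pure parity. Fix a position $i$. Write $y=\sum y'\otimes x\otimes y''$, where $y',y''$ run over the basis monomials before and after position $i$, and $x$ depends on $y',y''$. The equation $b[i]y=yb[i]$ gives
$$bx=(-1)^{|b|(|y'|+|y''|)}xb=(-1)^{|b|(|x|+|y|)}xb .$$
So every $x$ lies in $Z^+$ if $y$ is even, and in $Z^-$ if $y$ is odd. This holds in every position, and $Z^\pm$ are direct summands of $B$.

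(c) Each $\beta_jZ^+$ is a finite commutative local $\mathcal O$-algebra with the same residue field as $\mathcal O$. Tensor products of such algebras are local. Now apply (b). ∎

### 5.2. The obstruction

Suppose that $C\neq T$ is an intermediate algebra with $C/\pi C$ self-injective. Take $\mathfrak p,\mathfrak q,g$ from §4. We use one of the following two choices of data $(Y,\mathfrak r,\mathfrak s)$.

* **Choice I.** $Y=X$, $\mathfrak r=\mathfrak p$, $\mathfrak s=\mathfrak q$.
* **Choice II**, available when $C$ is symmetric. $Y$ is the smallest pure subalgebra of $X$ containing $Z^+\cap X$ and $Z^-\cap X$. We take $\mathfrak r=\mathcal Oz$ and $\mathfrak s=\mathcal Oz^{-1}$, with $z$ as in Proposition 4.1(d).

In both cases $Y$ is a pure subsuperalgebra containing all $\beta_j$. By Lemma 5.1(b), $Y^{\otimes d}$ contains every degree zero central element of $N$. In both cases, therefore,
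$$\mathfrak r\subseteq\mathfrak p\cap\Gamma^dY,\qquad \mathfrak s\subseteq\mathfrak q\cap\Gamma^dY_K,\qquad 1\in\mathfrak{rs},\qquad \mathfrak rY^{\otimes d}=Y^{\otimes d}\mathfrak r.\tag{5.1}$$

Let $\bar g$ be the image of $g$ under the parity automorphism. Then $g'=g+\bar g-g\bar g$ is a nonzero even central idempotent. By Lemma 5.1(c) we may fix
$$\beta=\beta_{j_1}\otimes\dots\otimes\beta_{j_d}\qquad\text{with}\qquad\beta g'=\beta .$$

Choose a filtration of each block $\beta_jB$ by pure left $Y$-subsupermodules. Let $M$ be the direct sum of all the successive quotients $L$. Also choose orthogonal even idempotents $e_r\in Y$ with sum $1$.

Call the nonzero summands $e_rL$ of $M$ its **pieces**, and label them $M_a$. Each piece belongs to one block. Put $W=M^{\otimes d}$. For a word $\alpha=(a_1,\dots,a_d)$ in the labels, put
$$W_\alpha=M_{a_1}\otimes\dots\otimes M_{a_d}.$$
Let $\varepsilon_\alpha$ be the projection of $W=\bigoplus_\alpha W_\alpha$ onto $W_\alpha$. Say that $\alpha$ has **type $\beta$** if $M_{a_i}$ belongs to the block $\beta_{j_i}B$ for every $i$.

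**Lemma 5.2.**

*(a) $\operatorname{Tr}(W)\subseteq\mathfrak rW$.*

*(b) If $\alpha$ has type $\beta$, no nonzero even or odd vector of $W_\alpha$ lies in $\bigcap_k\mathfrak r^kW$.*

*(c) No word of type $\beta$ uses each label $a$ at most $\min\{p-1,h(M_a)\}$ times.*

*In particular, some block satisfies*
$$\sum_{M_a\text{ in that block}}\min\{p-1,h(M_a)\}<d.\tag{5.2}$$

*Proof.* (a) Concatenate the chosen filtrations to get a filtration $(F_i)$ of $B$. Filter $N$ by the submodules
$$\sum_{i_1+\dots+i_d\le k}F_{i_1}\otimes\dots\otimes F_{i_d}.$$
They are pure, and stable under $Y^{\otimes d}$ and $\mathfrak S_d$. The associated graded module is $W$.

Let $q\in\mathfrak s$. By Proposition 4.1(b), $q\operatorname{Tr}(N)\subseteq\mathfrak{qp}S\subseteq N$. The operator $q\operatorname{Tr}$ preserves the filtration over $K$, so by purity it preserves the filtration over $\mathcal O$. It follows that $q\operatorname{Tr}(W)\subseteq W$. Since $1\in\mathfrak{rs}$, this proves (a).

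(b) By Lemma 4.2 and purity, $g\mathfrak r^m\subseteq\pi\Lambda\cap Y^{\otimes d}=\pi Y^{\otimes d}$. Hence $g$ annihilates $\bigcap_k\mathfrak r^kW$.

If $v$ is even or odd and $gv=0$, then both parity components of $g$ annihilate $v$. Thus $g'v=0$ and $\beta v=0$. But $\beta$ acts as the identity on $W_\alpha$.

(c) Suppose $\alpha$ is such a word, using $a$ exactly $n_a$ times. Its stabilizer $H\cong\prod_a\mathfrak S_{n_a}$ has order prime to $p$. Since $n_a\le h(M_a)$,
$$W_\alpha^H\cong\bigotimes_a\Gamma^{n_a}M_a\ne0 .$$
Choose a nonzero even or odd vector $v$ in this module. Then
$$\varepsilon_\alpha\operatorname{Tr}(v)=|H|\,v .$$

The projection $\varepsilon_\alpha$ is the composite of a $Y^{\otimes d}$-linear projection and multiplication by some $e_{r_1}\otimes\dots\otimes e_{r_d}$. By (5.1) it therefore preserves every $\mathfrak r^kW$. Also $\operatorname{Tr}$ commutes with the elements of $\mathfrak r$, since these are $\mathfrak S_d$-invariant. So if $v\in\mathfrak r^kW$, part (a) gives
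$$|H|\,v\in\varepsilon_\alpha\big(\mathfrak r^k\operatorname{Tr}(W)\big)\subseteq\mathfrak r^{k+1}W.$$
As $|H|$ is a unit, induction gives $v\in\bigcap_k\mathfrak r^kW$. This contradicts (b).

Finally, if (5.2) failed for every block, we could fill the $d$ positions one at a time and obtain a word forbidden by (c). ∎

### 5.3. Proof of Theorem 1

Let $C$ be an intermediate algebra with self-injective reductions. It suffices to prove $C=T$ after localizing at each maximal ideal. In residue characteristic zero, $d!$ is a unit and $T=S$. Otherwise, we extend scalars to the situation of §5.2.

Suppose $C\ne T$, and use Choice I. The $\beta_j$ are scalar matrices in $B=M_n(\mathcal A)$. Write $E_{rr}$ for the diagonal matrix units. We have decompositions of left $X$-supermodules
$$\beta_jB=\bigoplus_{i=0}^2\bigoplus_{s=1}^n\beta_jB^iE_{ss}.$$
Take these summands as the quotients $L$, and take $e_r=E_{rr}$. The pieces are then the nonzero modules
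$$E_{rr}\beta_jB^iE_{ss}\cong\beta_j\mathcal A^i.$$

The even part of $\beta_j\mathcal A^0$ contains $\beta_j$. The even part of $\beta_j\mathcal A^2$ is its dual, so it is also nonzero. Hence every block has at least $2n^2$ pieces with $h(M_a)\ge p-1$. Now (5.2) gives $d>2(p-1)n^2$, a contradiction.

For the last assertion, take $B=M_n(E(\mathcal O))$. Then $B^1=0$ and $h(B)=2(p-1)n^2$. The integer $d=h(B)+1$ is odd, and $I\subseteq pS$ by Lemma 2.2. Apply Proposition 3.1(b) with $\pi=p$. ∎

### 5.4. Proof of Theorem 2

**(1) implies (2).** Suppose that $d\le\theta(B)$ and that $C\ne T$ is a symmetric intermediate algebra. We extend scalars and use Choice II.

The algebra $Y$ depends only on $B$, and its formation commutes with extensions. So we may assume that the composition factors of the $Y_K$-supermodule $B_K$ are absolutely simple. Filter each block by intersecting it with a composition series over $K$. Take the single idempotent $e_1=1$, so that the pieces are the quotients $L$.

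By Lemma 5.1(a), $Y$ is commutative in the ordinary sense. On $L_K$, even elements therefore act as scalars, and each odd element acts as zero or invertibly. There are two possibilities.

* The odd part of $Y$ acts as zero. Then $L$ has rank one and $h(L)\le p-1$.
* The odd part of $Y$ acts through multiples of one invertible odd operator $\gamma_L$. Then $L$ has rank $(1|1)$ and $h(L)=p$.

In the second case some odd element of $Z^-\cap X$ acts invertibly, since all the other generators of $Y$ are even. By Lemma 5.1(a), the even elements of $Z^-\cap X$ then act as zero. So all of $Z^-\cap X$ acts on $L_K$ through $K\gamma_L$.

The numbers $h(L)$ over one block sum to $h(\beta_jB)\ge d$. We can therefore choose a word $\alpha$ of type $\beta$ that uses each $L$ at most $h(L)$ times. By Lemma 5.2(c), it uses some $L$ of rank $(1|1)$ exactly $p\ge2$ times.

Write $z=z_{\bar0}+z_{\bar1}$. Both components are $\mathfrak S_d$-invariant, and Lemma 5.1(b) gives
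$$z_{\bar0}\in(Z^+\cap X)^{\otimes d},\qquad z_{\bar1}\in(Z^-\cap X)^{\otimes d}.$$
Consider the image of $z_{\bar1}$ in $\bigotimes_i\operatorname{End}_K(M_{a_i}\otimes K)$. It has the same odd factor $\gamma_L$ in two positions. The transposition of these positions multiplies the image by $-1$, and also fixes it. So $z_{\bar1}$ acts as zero on $W_\alpha$.

The element $z_{\bar 0}$ acts on $W_\alpha$ as a scalar $\lambda\in\mathcal O$, and hence so does $z$. Here $\varepsilon_\alpha$ commutes with $z$, so Lemma 5.2(a) gives
$$\varepsilon_\alpha\operatorname{Tr}(W_\alpha)\subseteq\lambda W_\alpha .$$

Fix homogeneous bases of the pieces. By the choice of $\alpha$, there is a basis monomial $v\in W_\alpha$ that uses each even basis vector at most $p-1$ times and each odd one at most once. The coefficient of $v$ in $\operatorname{Tr}(v)$ is the product of the factorials of these multiplicities, which is a unit.

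So $\lambda$ is a unit, and $W_\alpha\subseteq z^kW$ for all $k$. This contradicts Lemma 5.2(b).

**(2) implies (1).** Suppose $d>\theta(B)$. Pass to a complete extension with algebraically closed residue field and with $\pi^2\mid p$. Choose a block $B'=\beta_jB$ with $d>h(B')$. It is admissible.

Using a basis adapted to the blocks, we see that $f=\beta_j^{\otimes d}$ is a central idempotent of $S$ lying in $T$, and that $fT\subseteq fS$ is the pair attached to $B'$. By Lemma 2.2 and Proposition 3.1(a), there is a symmetric algebra $C'$ with $fT\subsetneq C'\subseteq fS$. Then $C'\times(1-f)T$ is a symmetric intermediate algebra different from $T$.

**The multiplicity-free case.** Clearly (3) implies (2). Assume (1), and suppose that $C\ne T$ has self-injective reduction.

Extend scalars so that §5.2 applies and the composition factors of the $X_K$-supermodule $B_K$ are absolutely simple. Use Choice I, with filtrations induced by composition series and with the idempotents $e_r$ from the definition of multiplicity-free. Every piece has rank one. The sum in (5.2) is therefore $h(\beta_jB)\ge d$ for every block, a contradiction. ∎

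## 6. Proof of Theorem 3

First let $\mathcal O=\mathbb Z_{(p)}$.

**The non-rigid cases.** If $d>h+p$, then $I\subseteq p^2S$ by Lemma 2.2, and Proposition 3.1(a) applies with $\pi=p$.

It remains to treat $\mathsf Z$ with $d>h$ odd. Orient the graph, and let $A$ be its path superalgebra modulo paths of length two. There is a superalgebra isomorphism $E(A)\cong\mathsf Z$ sending $e_i\mapsto e_i$ and $e_i^*\mapsto c_i$ [EK1, §7.1]. This gives $\mathsf Z$ a second admissible grading, with zero component in degree one. The even basis elements of degree two are the same for both gradings, so $T$ is unchanged. Now Lemma 2.2 and Proposition 3.1(b) apply.

**The rigid cases.** We may extend scalars to $\mathbb Z_p$. Let $C\ne T$ be an intermediate algebra with self-injective reduction, and take $\mathfrak p,\mathfrak q$ from Proposition 4.1. We first show that $\mathfrak p=p^aR$ for some $a\ge 1$.

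In both families $X=M_n(\mathbb Z_p)^{\times\ell}$. So $\Lambda$ is a product of matrix algebras $f_w\Lambda$ over $\mathbb Z_p$, indexed by words $w$ of length $d$ in the vertices. The two-sided ideal $\mathfrak p\Lambda=\Lambda\mathfrak p$ thus has the form $\bigoplus_wp^{a_w}f_w\Lambda$.

The identity $\mathfrak pN=N\mathfrak p$ gives
$$p^{a_w}f_wNf_{w'}=p^{a_{w'}}f_wNf_{w'}.$$
We have $f_wNf_{w'}\ne0$ whenever $w'$ is obtained from $w$ by replacing one vertex with a neighbour. The graph is connected, so all $a_w$ equal one integer $a$.

Hence $\mathfrak p\Lambda=p^a\Lambda$ and $\mathfrak q\Lambda=p^{-a}\Lambda$. Taking invariants gives $\mathfrak p\subseteq p^aR$ and $\mathfrak q\subseteq p^{-a}R$. Since $\mathfrak{pq}=R$, we conclude that $\mathfrak p=p^aR$. By Proposition 4.1(b),
$$a\ge1\qquad\text{and}\qquad I\subseteq p^aS .$$
Lemma 2.2 now gives $d>h$, and shows that $a=1$ if $d\le h+p$.

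Suppose $a=1$, and let $e\in R$ be an idempotent. By Proposition 4.1(a), $\operatorname{gr}(eC^\#e)=p\operatorname{gr}(eCe)$. In $eS_Ke$, the lattice $eTe$ is self-dual and $eC^\#e$ is dual to $eCe$. Therefore
$$\operatorname{rank}(eSe)=\operatorname{length}(eCe/eC^\#e)=2\operatorname{length}(eCe/eTe).\tag{6.1}$$

Take $e=(e_iE_{11})^{\otimes d}$, where $i$ is any vertex in case (a), and $i=0$ in case (b).

* In case (a), $eSe=\Gamma^d(e_i\mathsf Ze_i)$ has rank $d+1$. So (6.1) forces $d$ to be odd.
* In case (b), $eSe=\Gamma^d(\mathbb Z_p[u]/(u^3))$ with $u$ odd. Its rank is $(d+1)+d=2d+1$, contradicting (6.1).

This proves both criteria over $\mathbb Z_{(p)}$.

**Over $\mathbb Z$.** If the criterion fails for $p=2$, the constructions above work over $\mathbb Z$ with $\pi=2$.

Suppose it holds for $p=2$, and write $h_p$ for the value of $h$ at $p$. For every odd prime $p$,
$$d\le h_2+2\le h_2+2\ell n^2(p-2)=h_p .$$
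So $T$ is rigid over every $\mathbb Z_{(p)}$, and hence over $\mathbb Z$. ∎
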